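\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\step}[1]{\par\medskip\noindent$\bullet$ \emph{#1}\par\nopagebreak\smallskip}

\title{\bf The Exact Classical Regge Trajectory of Mesons\\ in Confining Holographic Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the leading classical Regge trajectory of open strings ending on a
flavor brane in a confining background, such as that of D4-branes on a circle,
without approximating the shape of the string. The trajectory is an envelope of
straight lines and is strictly convex. Its large spin expansion contains an
endpoint mass $\mu$ which is always smaller than the mass $m$ of the vertical
string segment. For light quarks $\mu\propto m^{4/3}$, so that the first
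correction to linearity is of order $m^2$ rather than $m^{3/2}$. The trajectory
of a flat space string with endpoint masses $M$ lies below the holographic one
at all energies if and only if $M\ge\mu$, and no choice of $M$ reproduces the
first two corrections to linearity.
\end{abstract}

\section{Introduction and Summary}

A rotating string with a point mass at each end is one of the oldest models of a
meson \cite{CT}. If the tension is $T_g$ and the masses are $M$, its energy and
spin are related at large $E$ by
\begin{equation}\label{old}
2\pi T_gJ=E^2-\frac{8\sqrt\pi}{3}M^{3/2}E^{1/2}+\dots
\end{equation}
Kruczenski, Pando Zayas, Sonnenschein and Vaman \cite{KPSV} obtained this model
from the D4-brane background of \cite{Witten}, with the D6 probes of
\cite{KMMW}. They approximated the spinning string by a horizontal segment on
the confining wall and two vertical segments reaching the flavor brane. The
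endpoint mass is then the mass $m$ of a vertical segment.

This identification underlies the holography inspired string model of hadrons
\cite{SW,HISH}. Sever and Zhiboedov \cite{SZ} also take (\ref{old}) with $M=m$
as the large spin trajectory of a generic confining background, when $m$ is
large in string units. Paredes and Talavera \cite{PT} studied the rotating string
numerically, and by perturbing the static string they found a modified mass in
the endpoint condition, which approaches $m$ for heavy quarks. Effective string
theory \cite{HS,EFT} fixes the powers that occur in the large spin expansion,
but leaves the coefficients of the boundary terms free.

The rectangular approximation, however, does not become exact at large spin. The
proper acceleration of an endpoint is $T_g/m$ at every $J$, so that the corner
of the rectangle is never slowly accelerated. In this paper we remove the
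approximation. Let $u$ be the radial coordinate that measures the mass of a
vertical string from the wall, $T(u)$ the local tension, and $V=1-T_g^2/T^2$. We
show that the largest spin of any classical string state of rest energy $E$ is
\begin{equation}\label{main}
J_*(E)=\frac1{2T_g}\ \max_{u(0)=u(\pi)=m}\left(\frac{E^2}{A[u]}-B[u]\right),
\end{equation}
where
\begin{equation}\label{AB}
A=\int_0^\pi\frac{d\varphi}{D},\qquad
B=\int_0^\pi D\Big(\frac{du}{d\varphi}\Big)^2d\varphi,\qquad
D=1-V(u)\sin^2\varphi ,
\end{equation}
and that it is attained by a rigidly rotating string. Our main result is the
expansion of this trajectory at any fixed $m>0$,
\begin{equation}\label{expansion}
2\pi T_gJ_*=E^2-\frac{8\sqrt\pi}{3}\mu^{3/2}E^{1/2}
+2\pi^{3/2}\Big(\frac{\mu^{5/2}}5+\Delta\Big)E^{-1/2}
+\frac{4\pi}{9}\frac{\mu^3}{E}+O(E^{-3/2}),
\end{equation}
in which the endpoint mass is
\begin{equation}\label{mu}
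\mu^{3/2}=\frac34\,\min_{u(0)=m}\int_0^\infty\big(u'^2+\xi^2V(u)\big)\,d\xi .
\end{equation}
The constant $\Delta$, given in (\ref{Delta}), would vanish for point masses. We
prove that $\mu<m$ and $\Delta>0$. For the D4 background, with the wall at
$U_\Lambda$, the tip of the flavor brane at $U_f$, fundamental string tension
$T_s$ and $\Lambda=\frac23T_sU_\Lambda$, we find
\begin{align}
\mu&=\left(\frac{3\,\Gamma(3/4)}{2\,\Gamma(1/4)}\right)^{2/3}
\frac{m^{4/3}}{\Lambda^{1/3}}\,\big(1+O(m^2/\Lambda^2)\big), && m\ll\Lambda,
\label{light}\\
\mu&=T_s(U_f-U_\Lambda)+\frac{\pi}{3\sqrt3}\frac{T_sU_\Lambda^2}{U_f}+o(U_f^{-1}),
&& m\gg\Lambda. \label{heavy}
\end{align}
The mass $\mu$ also has a meaning at finite spin. It is the smallest $M$ for
which the point mass trajectory lies below $J_*$ at every energy. All of these
statements concern the classical Nambu--Goto string with both ends on one flavor
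brane, which is the setting of \cite{KPSV}.

In section 2 we specify the backgrounds and bound the spin of a general string
state. Section 3 reviews the point mass model in variables suited to that bound.
In section 4 we show that the bound is attained and derive (\ref{main}). Section
5 contains the analysis of the endpoints and the derivation of
(\ref{expansion})--(\ref{heavy}). We close in section 6 with the consequences for
string models of mesons.

\section{Open strings in confining backgrounds: General setup}

We consider backgrounds with no $B$-field and with string frame metric
\begin{equation}
ds^2=W(u)\,(-dt^2+d\vec X^2)+\frac{du^2}{T_s^2W(u)}+g_{ab}(u,y)\,dy^ady^b,
\qquad u\ge0 .
\end{equation}
The local tension is $T(u)=T_sW(u)$. We assume that it extends to a smooth even
function of $u$, with
\begin{equation}\label{assume}
T(0)=T_g>0,\qquad T''(0)=T_g/\Lambda^2>0,\qquad T'(u)>0\quad\text{for }u>0 .
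\end{equation}
Such a background confines, with string tension $T_g$ \cite{KSS}. The flavor
brane fills the Minkowski directions, lies in the region $u\ge m$, and has a
smooth tip at $u=m>0$. We write
\begin{equation}
H(u)=\frac{T_g^2}{T(u)^2},\qquad V(u)=1-H(u)=\frac{u^2}{\Lambda^2}+O(u^4).
\end{equation}

For the D4 background $W=(U/R_{D4})^{3/2}$, and
\begin{equation}\label{D4}
V=f(U)=1-\frac{U_\Lambda^3}{U^3},\qquad
u=T_s\int_{U_\Lambda}^U\frac{dU}{\sqrt f},\qquad m=u(U_f).
\end{equation}
Thus $m$ is the quark mass $m_q$ of \cite{KPSV}. The function $U(u)$ solves
$T_s^2U''=f'(U)/2$ with $U'(0)=0$, so it is smooth and even, and (\ref{assume})
holds with $\Lambda=\frac23T_sU_\Lambda=T_g/M_{KK}$. The flavor brane may be the
D6-brane of \cite{KMMW} or a non-antipodal D8-brane \cite{SS,ASY}. Until
section 6 we use units in which $T_g=1$.

Take an arbitrary state of the open string at a fixed time, with momentum density
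$\vec p(\sigma)$ along $\vec X$ and zero total momentum. The Hamiltonian
constraint $g^{MN}p_Mp_N+T_s^2g_{MN}X'^MX'^N=0$ expresses the square of the
energy density $h=-p_t$ as a sum of nonnegative terms. Keeping three of them gives
\begin{equation}\label{ham}
h^2\ge\vec p^{\,2}+T^2\vec X'^2+u'^2 .
\end{equation}
We label the points of the string by the accumulated energy
$s=\int^\sigma h\,d\sigma\in[0,E]$, and denote $d/ds$ by a dot. The accumulated
momentum $\vec\Pi=\int^\sigma\vec p\,d\sigma$ vanishes at both ends. Setting
$q=|\vec\Pi|$, we obtain from (\ref{ham})
\begin{equation}
\dot q^2+\dot u^2+T^2|\dot{\vec X}|^2\le1 .
\end{equation}
An integration by parts gives
$\vec J=\int\vec X\times d\vec\Pi=\int\vec\Pi\times d\vec X$. Hence, by the
Cauchy--Schwarz inequality,
\begin{equation}\label{Phi}
\vec J^{\,2}\le\Big(\int_0^E q\,|\dot{\vec X}|\,ds\Big)^2\le
\Phi[q,u]\equiv\Big(\int_0^EH(u)\,q^2ds\Big)
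\Big(E-\int_0^E(\dot q^2+\dot u^2)\,ds\Big).
\end{equation}
Both ends have $u\ge m$, and replacing $u$ by $\min(u,m)$ decreases neither
factor of $\Phi$. Every state therefore obeys $|\vec J|\le J_*(E)$, where we
define
\begin{equation}\label{sup}
J_*(E)^2=\sup\big\{\Phi[q,u]:\ q(0)=q(E)=0,\ u(0)=u(E)=m\big\}.
\end{equation}
Here and below, trial functions are real and have square integrable derivatives.

For $H=1$, Wirtinger's inequality turns (\ref{Phi}) into the classical flat space
bound $J\le E^2/2\pi$ \cite{Scherk}. The argument above is modeled on Hurwitz's
proof of the isoperimetric inequality.

\section{The toy model of the meson}

The rotating solution of the flat space string with endpoint masses $M$ has
\cite{CT,KPSV,SW}\footnote{The final formula for $J$ in \cite{KPSV} has a factor
$3/2$ in its second term. The equations preceding it there give (\ref{toy}), in
agreement with \cite{SW}. Our comparisons are with this corrected form.}
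\begin{equation}\label{toy}
E=\frac2\omega\Big(\arcsin x+\frac{\sqrt{1-x^2}}x\Big),\qquad
J=\frac{\arcsin x+x\sqrt{1-x^2}}{\omega^2},\qquad M=\frac{1-x^2}{\omega x},
\end{equation}
where $\omega$ is the angular velocity and $x$ is the speed of the ends. At fixed
$M$ the energy increases from $2M$ to infinity as $x$ runs from $0$ to $1$. We
call the resulting trajectory $J_0(E;M)$.

Let us express it in the variables of section 2. Each particle has energy
$s_0=M/\sqrt{1-x^2}$. Define a function symmetric about $s=E/2$ by
\begin{equation}\label{q0}
q_0(s)=\begin{cases}xs,&0\le s\le s_0,\\
\omega^{-1}\cos\omega(s-E/2),&s_0\le s\le E/2 .\end{cases}
\end{equation}
By (\ref{toy}) it is continuously differentiable and concave, so that $q_0\le xs$.
We have $\dot q_0^2+M^2/s_0^2=1$ on the first interval and
$\dot q_0^2+\omega^2q_0^2=1$ on the second. Since
$J_0=2\omega\int_{s_0}^{E/2}q_0^2\,ds$, it follows that
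\begin{equation}\label{toyPhi}
J_0^2=\Big(2\int_{s_0}^{E/2}q_0^2\,ds\Big)
\Big(E-\int_0^E\dot q_0^2\,ds-\frac{2M^2}{s_0}\Big).
\end{equation}

We also need the large spin expansion. With $x=\cos\delta$ and $\ell=1/\omega$,
equation (\ref{toy}) gives $M/\ell=\delta^2+\delta^4/6+\dots$,
$E=\pi\ell+2\ell(\tan\delta-\delta)$, and
\begin{equation}
\frac{E^2}{2\pi}-J_0=\ell^2\Big(\frac43\delta^3+\frac2{15}\delta^5
+\frac{2}{9\pi}\delta^6+O(\delta^7)\Big).
\end{equation}
Eliminating $\delta$ and $\ell$ we get
\begin{equation}\label{toyexp}
2\pi J_0=E^2-\frac{8\sqrt\pi}3M^{3/2}E^{1/2}+\frac{2\pi^{3/2}}5M^{5/2}E^{-1/2}
+\frac{4\pi}9\frac{M^3}E+O(E^{-3/2}).
\end{equation}

\section{The meson as an exact rotating string}

In this section we evaluate the supremum (\ref{sup}) and construct a string that
attains it.

\step{The envelope formula}

Fix $u(s)$ and set $K=\int\dot u^2ds$. Only $K<E$ can give $\Phi>0$. Let
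$\omega^2$ be the lowest eigenvalue of
\begin{equation}\label{SL}
\ddot q=-\omega^2H(u(s))\,q,\qquad q(0)=q(E)=0 .
\end{equation}
With $N=\int\dot q^2ds$, the Rayleigh principle gives
\begin{equation}\label{ray}
\Phi\le\frac{N(E-K-N)}{\omega^2}\le\Big(\frac{E-K}{2\omega}\Big)^2
\end{equation}
whenever $\Phi>0$. Equality holds for the positive eigenfunction normalized by
$2N=E-K$.

We now use the Pr\"ufer angle \cite{Prufer} of this eigenfunction,
$\tan\varphi=\omega q/\dot q$, as a coordinate on the string. It runs from $0$ to
$\pi$, and by (\ref{SL}) it satisfies
\begin{equation}\label{prufer}
\dot\varphi=\omega(\cos^2\varphi+H\sin^2\varphi)=\omega D>0 .
\end{equation}
In the notation of (\ref{AB}) this gives $\omega E=A$ and $K=\omega B$, so that
\begin{equation}
\frac{E-K}{2\omega}=\frac{E^2}{2A}-\frac B2 .
\end{equation}
Every profile $u(\varphi)$ arises in this way. Indeed, define $\omega=A/E$ and
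$ds=d\varphi/(\omega D)$. Then $\varphi(s)$ solves (\ref{prufer}) and first
reaches $\pi$ at $s=E$, so $\omega^2$ is the lowest eigenvalue of (\ref{SL}). This
proves (\ref{main}) with a supremum in place of the maximum.

The replacement $u\to\min(|u|,m)$ increases neither $A$ nor $B$, so we may take
$0\le u\le m$, and then $H(m)\le D\le1$. Along a maximizing sequence $B$ is
bounded. A subsequence therefore converges uniformly, with weakly convergent
derivatives. Under this convergence $A$ is continuous and $B$ is lower
semicontinuous, so the supremum is attained.

\step{The string that saturates the bound}

The pair $(q,u)$ obtained from an optimal profile maximizes $\Phi$. Its
Euler--Lagrange equations are (\ref{SL}) and
\begin{equation}\label{ueq}
\ddot u=\tfrac12\omega^2q^2V'(u).
\end{equation}
They imply that $\dot q^2+\dot u^2+\omega^2Hq^2$ is constant. The integral of this
quantity is $2N+K=E$, so the constant is $1$. Setting $R=-\dot q/\omega$, we find
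\begin{equation}\label{gauge}
T^2\dot R=\omega q,\qquad 1-\omega^2R^2=T^2\dot R^2+\dot u^2 .
\end{equation}

Consider now the string $X^1+iX^2=R(s)e^{i\omega t}$, $u=u(s)$, placed at the
angular position $y^a$ of the tip of the brane. As in \cite{KPSV}, the
Nambu--Goto action for this ansatz is
\begin{equation}
S=-\int dt\,ds\,\sqrt{1-\omega^2R^2}\,\sqrt{T^2\dot R^2+\dot u^2}.
\end{equation}
When the two square roots are equal, its equations of motion read
\begin{equation}
\frac{d}{ds}(T^2\dot R)=-\omega^2R,\qquad \ddot u=TT'\dot R^2 .
\end{equation}
Both follow from (\ref{ueq}) and (\ref{gauge}). At the ends $u=m$ and $\dot R=0$,
so the string meets the brane orthogonally. It does not touch the wall, since
$u=\dot u=0$ at one point would force $u\equiv0$. By (\ref{ueq}), $u$ is then
strictly convex, so $\dot u\ne0$ at the ends, and (\ref{gauge}) shows that every
point moves slower than light. The energy, momentum and spin are
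\begin{equation}
\int ds=E,\qquad \int\omega R\,ds=0,\qquad
\int\omega R^2ds=\frac N\omega=\frac{E-K}{2\omega}=J_*(E).
\end{equation}
We conclude that (\ref{main}) is the leading classical Regge trajectory.

\step{Convexity}

Each profile in (\ref{main}) contributes a straight line in the $(E^2,J)$ plane,
so $J_*$ is a convex function of $E^2$. It is strictly convex. Otherwise one
profile would be optimal at two energies, and it would make $\ell^2A+B$ stationary
for two values of $\ell=E/A$. Then $A$ itself would be stationary, which requires
$V'(u)\equiv0$ and contradicts $u(0)=m$.

As $E\to0$ the optimal profile has $B\le E^2/\pi\to0$, so $u\to m$ uniformly and
$A\to\pi T(m)$. The initial slope is thus $1/(2\pi T(m))$, the known short string
value \cite{D3D7,JK}.

A second form of the trajectory will be useful. We write
$E^2/2A=\max_\ell(E\ell-\ell^2A/2)$. In minimizing $\ell^2A+B$ we may assume that
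$u$ is symmetric about $\pi/2$, by reflecting its cheaper half. This gives
\begin{equation}\label{legendre}
\frac{E^2}{2\pi}-J_*(E)=\min_{\ell>0}
\Big[\frac\pi2\Big(\ell-\frac E\pi\Big)^2+G(\ell)\Big],
\end{equation}
where
\begin{equation}\label{G}
G(\ell)=\min_{u(0)=m}\int_0^{\pi/2}
\Big[D\Big(\frac{du}{d\varphi}\Big)^2+\ell^2\,\frac{V\sin^2\varphi}{D}\Big]d\varphi .
\end{equation}
As before, this minimum is attained with $0\le u\le m$.

\section{The mass of the string endpoint}

At large $\ell$ the profile in (\ref{G}) falls to the wall within
$\varphi\sim\ell^{-1/2}$. We therefore set $\epsilon=1/\ell$ and
$\varphi=\sqrt\epsilon\,\xi$, and denote $du/d\xi$ by $u'$. Then
\begin{equation}\label{Feps}
G=\sqrt\ell\,\min F_\epsilon,\qquad
F_\epsilon[u]=\int_0^\Xi\Big(Du'^2+\frac{S_\epsilon V}D\Big)d\xi,
\end{equation}
with $S_\epsilon=\epsilon^{-1}\sin^2(\sqrt\epsilon\,\xi)$,
$D=1-\epsilon S_\epsilon V$ and $\Xi=\pi/(2\sqrt\epsilon)$. The first two orders in
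$\epsilon$ of the integrand define
\begin{align}
\cI_0[u]&=\int_0^\infty(u'^2+\xi^2V)\,d\xi,\\
\cI_1[u]&=\int_0^\infty\big(\xi^4V^2-\tfrac13\xi^4V-\xi^2Vu'^2\big)\,d\xi .
\label{I1}
\end{align}
We first study $\cI_0$, whose minimum is $I_0=\frac43\mu^{3/2}$ by the definition
(\ref{mu}), and then justify the expansion.

\step{The endpoint profile}

The compactness argument of section 4, applied on bounded intervals, gives a
minimizer $u_0$ of $\cI_0$ with $0\le u_0\le m$. It satisfies
\begin{equation}\label{layer}
u_0''=\tfrac12\xi^2V'(u_0),\qquad u_0(0)=m .
\end{equation}
It is convex and has finite action, so $u_0$ and $u_0'$ tend to zero at infinity.
By uniqueness for (\ref{layer}) it never vanishes, and hence $u_0'<0$ everywhere.
Stationarity under rescalings of $\xi$ gives
\begin{equation}\label{virial}
\int_0^\infty u_0'^2\,d\xi=3\int_0^\infty\xi^2V(u_0)\,d\xi=\mu^{3/2}.
\end{equation}

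There is a dual principle which provides lower bounds. Let $\chi(u)\ge0$ be any
function on $(0,m)$ with $\int\chi^3dV<\infty$, where $dV=V'(u)du$, and let
$P(u)=\int_0^u\chi^2dV$. If $u(\xi)$ decreases strictly from $m$ to $0$, with
inverse $\xi(u)$, then $u'^2\ge2\sqrt P\,|u'|-P$ and an exchange of integrations
give
\begin{equation}\label{dual}
\cI_0[u]\ge2\int_0^m\!\sqrt P\,du+\int_0^m\!\Big(\frac{\xi^3}3-\xi\chi^2\Big)dV
\ge2\int_0^m\!\sqrt P\,du-\frac23\int_0^m\!\chi^3dV .
\end{equation}
The last step is an equality only if $\xi(u)=\chi(u)$ almost everywhere. Choose
$\chi$ to be the inverse of $u_0$. Then $P=u_0'^2$ by (\ref{layer}), and the right
hand side equals $I_0$. Any minimizer must therefore have inverse $\chi$, so $u_0$
is unique.

Next take $\chi$ constant, with $\chi^2=m_s/V(m)$, where
\begin{equation}
m_s=\int_0^m\sqrt V\,du .
\end{equation}
This gives $I_0>\frac43m_s^{3/2}V(m)^{-1/2}$. On the other hand, the trial
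function that falls linearly from $m$ to $0$ on $[0,\sqrt m]$ gives
$I_0<\frac43m^{3/2}$, because $V<1$. Thus
\begin{equation}\label{bounds}
\frac{m_s}{V(m)^{1/3}}<\mu<m .
\end{equation}
The quantity $m_s$ is the endpoint mass of a long static string, whose energy
approaches $T_gL+2m_s$ \cite{KSS}. In the D4 background $m_s=T_s(U_f-U_\Lambda)$.

\step{Comparison with the toy model at all energies}

Let $M\ge\mu$ and $E>2M$. We evaluate $\Phi$ on the function $q_0$ of (\ref{q0})
and on the symmetric profile given by $u(s)=u_0(\sqrt\mu\,s/s_0)$ for $s\le E/2$.
From (\ref{virial}) and $q_0\le xs$ we have
\begin{equation}
\int_0^{E/2}\dot u^2ds<\frac{\mu^2}{s_0}\le\frac{M^2}{s_0},\qquad
\int_0^{E/2}V(u)\,q_0^2\,ds<\frac{x^2s_0^3}3=\int_0^{s_0}q_0^2\,ds .
\end{equation}
Since $H=1-V$, each factor of $\Phi[q_0,u]$ exceeds the corresponding factor in
(\ref{toyPhi}). Therefore
\begin{equation}\label{compare}
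J_*(E)>J_0(E;M)\qquad\text{for all }M\ge\mu,\quad E>2M .
\end{equation}
For $M<\mu$ this inequality fails at large $E$, by (\ref{toyexp}) and the expansion
(\ref{expansion}), to which we now turn.

\step{The large spin expansion}

Let $u_\epsilon$ minimize $F_\epsilon$, and let $I_1=\cI_1[u_0]$. We will show that
\begin{equation}\label{goal}
F_\epsilon[u_\epsilon]=I_0+\epsilon I_1+O(\epsilon^2).
\end{equation}
In this derivation $c$ and $C$ are positive constants that depend only on $V$
and $m$.

The first ingredient is a uniform decay estimate. For $0\le u\le m$ we have
$cu^2\le V\le Cu^2$ and $H(m)\le D\le1$, while
$4\xi^2/\pi^2\le S_\epsilon\le\xi^2$. The integrand of $F_\epsilon$ is thus bounded
above and below by constant multiples of $u'^2+\xi^2u^2$. Let $e(\xi)$ be its
integral from $\xi$ to $\Xi$, evaluated on $u_\epsilon$. For $\xi\ge1$, compare
$u_\epsilon$ with the function that agrees with it up to $\xi$ and then falls
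linearly to zero over a distance $1/\xi$, cut off at $\Xi$ if necessary. Minimality
gives $e(\xi)\le C\xi u_\epsilon(\xi)^2$. Hence
\begin{equation}\label{tail}
-e'\ge c\,\xi^2u_\epsilon^2\ge c\,\xi e,\qquad\text{and so}\qquad
e(\xi)\le C\exp(-c\xi^2),
\end{equation}
since a fixed trial function bounds $e(0)$. The same argument applies to $u_0$.
Applied on $[\Xi-1,\Xi]$, the estimate shows that $u_\epsilon(\Xi)$ is exponentially
small in $1/\epsilon$. We continue $u_\epsilon$ linearly to zero on $[\Xi,\Xi+1]$
and by zero beyond. All the moments $\int\xi^n(u'^2+\xi^2u^2)d\xi$ of $u_\epsilon$
and $u_0$ are then bounded uniformly in $\epsilon$. The Taylor remainder of the
integrand in (\ref{Feps}) is at most $C\epsilon^2\xi^4(u'^2+\xi^2u^2)$, so
\begin{equation}\label{taylor}
F_\epsilon[u]=\cI_0[u]+\epsilon\,\cI_1[u]+O(\epsilon^2)
\qquad\text{for }u=u_\epsilon\text{ and }u=u_0 .
\end{equation}
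Since $F_\epsilon[u_\epsilon]\le F_\epsilon[u_0]$, this gives the upper bound in
(\ref{goal}). It also shows that $\cI_0[u_\epsilon]\to I_0$.

The second ingredient is convergence of $u_\epsilon$ in the norm
$\|\eta\|^2=\int(\eta'^2+\xi^2\eta^2)d\xi$, which also controls $\sup|\eta|$. Any
weak limit of $u_\epsilon$ minimizes $\cI_0$ and so equals $u_0$. The convergence is
locally uniform, and (\ref{tail}) then gives $\int\xi^2(u_\epsilon-u_0)^2\to0$ and
$\int\xi^2V(u_\epsilon)\to\int\xi^2V(u_0)$. It follows that
$\int u_\epsilon'^2\to\int u_0'^2$, and therefore $\|u_\epsilon-u_0\|\to0$.

The third ingredient is positivity of the second variation
\begin{equation}
Q[\eta]=\int_0^\infty\big(\eta'^2+\tfrac12\xi^2V''(u_0)\eta^2\big)d\xi,
\qquad\eta(0)=0 .
\end{equation}
Differentiating (\ref{layer}) shows that $\psi=-u_0'>0$ obeys
$\frac12\xi^2V''(u_0)\psi=\psi''+\xi V'(u_0)$. For compactly supported $\eta$,
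Jacobi's substitution then gives
\begin{equation}
Q[\eta]=\int\psi^2\big[(\eta/\psi)'\big]^2d\xi+\int\frac{\xi V'(u_0)}\psi\,\eta^2d\xi .
\end{equation}
By density, $Q[\eta]$ is at least the last integral for every $\eta$, so it is
positive for $\eta\ne0$. Moreover $V''(u_0)\to2/\Lambda^2$ at infinity, so $Q$
differs from $\int(\eta'^2+\xi^2\eta^2/\Lambda^2)$ by a compact form. Together these
facts give $Q[\eta]\ge c\|\eta\|^2$.

Now put $\eta=u_\epsilon-u_0$. Then
$\cI_0[u_\epsilon]-I_0=Q[\eta]+O(\|\eta\|^3)\ge c\|\eta\|^2$ for small $\epsilon$.
The Cauchy--Schwarz inequality and the moment bounds give
$|\cI_1[u_\epsilon]-I_1|\le C\|\eta\|$. By (\ref{taylor}),
\begin{equation}
F_\epsilon[u_\epsilon]-I_0-\epsilon I_1\ge c\|\eta\|^2-C\epsilon\|\eta\|-C\epsilon^2
\ge-C\epsilon^2,
\end{equation}
which completes the proof of (\ref{goal}).

We have shown that $G(\ell)=I_0\ell^{1/2}+I_1\ell^{-1/2}+O(\ell^{-3/2})$. Let
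$\ell_0=E/\pi$. Since $G\ge0$, the minimum in (\ref{legendre}) occurs at
$\ell=\ell_0+d$ with $d=O(\ell_0^{1/4})$. In this range
\begin{equation}
G(\ell)=I_0\ell_0^{1/2}+I_1\ell_0^{-1/2}+\tfrac12I_0\ell_0^{-1/2}d
+O\big(\ell_0^{-3/2}(1+d^2)\big),
\end{equation}
and minimizing over $d$ we obtain
\begin{equation}\label{JI}
J_*=\frac{E^2}{2\pi}-I_0\sqrt{\frac E\pi}-I_1\sqrt{\frac\pi E}
+\frac{I_0^2}{8E}+O(E^{-3/2}).
\end{equation}
This is (\ref{expansion}), with $\Delta=-I_1-\mu^{5/2}/5$.

\step{The endpoint is not a point mass}

Regard $H=H(u_0(\xi))$ as an increasing function of $\xi$, and define
\begin{equation}
Z(\xi)=\int_0^\xi\zeta^3\,dH(\zeta),\qquad r(\xi)=\Big(\frac{Z}{\xi^3H}\Big)^{1/3}<1 .
\end{equation}
By (\ref{virial}), $Z(\infty)=\mu^{3/2}$, and by (\ref{layer}),
$d(u_0'^2)=-\xi^2dH$. Integrating the three terms of (\ref{I1}) by parts, we get
\begin{gather}
\int\xi^4V^2d\xi=\frac25\int\xi^5V\,dH,\qquad
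\int\xi^4V\,d\xi=\frac15\int\xi^5dH,\nonumber\\
\int\xi^2Vu_0'^2\,d\xi=\frac13\int(\xi^3V+Z)\,\xi^2dH .
\end{gather}
These combine to
\begin{equation}
-I_1=\frac1{15}\int\xi^5H\,(1+5r^3)\,dH .
\end{equation}
On the other hand, since $H(\infty)=1$,
\begin{equation}
\frac{\mu^{5/2}}5=\frac15\int d\big(Z^{5/3}H^{1/3}\big)
=\frac1{15}\int\xi^5H\,(5r^2+r^5)\,dH .
\end{equation}
The difference of the two polynomials factorizes, and we arrive at
\begin{equation}\label{Delta}
\Delta=\frac1{15}\int\xi^5H\,(1-r)^3(1+3r+r^2)\,dH>0 .
\end{equation}
Matching the $E^{1/2}$ terms of (\ref{toyexp}) and (\ref{expansion}) forces $M=\mu$.
What remains is
\begin{equation}
J_*(E)-J_0(E;\mu)=\Delta\sqrt{\pi/E}+O(E^{-3/2}).
\end{equation}
Thus no endpoint mass reproduces both corrections, in any background of the class
(\ref{assume}).

\step{Light quarks}

For $0\le u\le m\ll\Lambda$ we have $V=(u^2/\Lambda^2)(1+O(m^2/\Lambda^2))$. Up to the
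same relative error, $I_0$ is the minimum of $\int(u'^2+\xi^2u^2/\Lambda^2)d\xi$. The
minimizer of this quadratic functional is
\begin{equation}
u\propto\sqrt\xi\,K_{1/4}\Big(\frac{\xi^2}{2\Lambda}\Big)\propto
\Gamma(\tfrac14)-2\,\Gamma(\tfrac34)\frac{\xi}{\sqrt\Lambda}+\dots,
\end{equation}
and its action is $-u(0)u'(0)$. Therefore
\begin{equation}\label{I0light}
I_0=\frac{2\,\Gamma(3/4)}{\Gamma(1/4)}\frac{m^2}{\sqrt\Lambda}
\big(1+O(m^2/\Lambda^2)\big),
\end{equation}
which is (\ref{light}). In the D4 background $d\sqrt V/du=f'(U)/2T_s\le1/\Lambda$, so
$V\le u^2/\Lambda^2$. The leading term of (\ref{light}) is then an upper bound for
every $m$:
\begin{equation}\label{upper}
\mu<0.636\,m^{4/3}\Lambda^{-1/3}.
\end{equation}

In the light quark limit we can give the whole trajectory. From (\ref{G}), $G$ is
increasing and $G(t\ell_0)\ge t^2G(\ell_0)$ for $t\le1$. The constant profile gives
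$G(\ell_0)\le b\,(T(m)-1)$, where $b=\pi\ell_0^2/2$. The minimum over $t$ of
$b(1-t)^2+t^2G(\ell_0)$ is $bG(\ell_0)/(b+G(\ell_0))$, so (\ref{legendre}) implies
\begin{equation}
\frac{G(E/\pi)}{T(m)}\le\frac{E^2}{2\pi}-J_*(E)\le G(E/\pi).
\end{equation}
Both $T(m)$ and $D$ are $1+O(m^2/\Lambda^2)$. Hence, uniformly in $E$,
\begin{equation}\label{mathieu}
J_*(E)=\frac{E^2}{2\pi}+m^2\,\frac{dv}{d\varphi}(0)\,\big(1+O(m^2/\Lambda^2)\big),
\end{equation}
where
\begin{equation}
\frac{d^2v}{d\varphi^2}=\Big(\frac{E}{\pi\Lambda}\Big)^2\sin^2\varphi\ v,\qquad
v(0)=1,\qquad\frac{dv}{d\varphi}(\pi/2)=0 .
\end{equation}
This is the Mathieu equation familiar from massive worldsheet fields on a rotating
string \cite{PSV,EFT}. Here the flavor brane acts as a boundary source for the
radial field.

\step{Heavy quarks}

Introduce the coordinate $z=\int du/\sqrt V$, which ranges over the real line. As
$z\to-\infty$, $V$ vanishes exponentially. We suppose that $V\to1$ as $z\to\infty$,
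fast enough for the probability measure $dV$ to have finite variance in $z$. This
holds for the D4 background, where $1-V=O(z^{-3})$. We fix the origin of $z$ and
define $\kappa$ by
\begin{equation}
\int z\,dV=0,\qquad\int z^2dV=2\kappa .
\end{equation}

Let $a=z(m)$. For an upper bound on $I_0$ we use the profile $z=a-\sqrt a\,\xi$,
whose action is
\begin{equation}
\sqrt a\,m_s+\frac1{3a^{3/2}}\int_{z<a}(a-z)^3dV,\qquad m_s=\int_{z<a}(a-z)\,dV .
\end{equation}
By dominated convergence, $m_s=a+o(1/a)$ and the cubic integral is
$a^3+6\kappa a+o(a)$. Hence
\begin{equation}\label{I0heavy}
I_0\le\frac43m_s^{3/2}+\frac{2\kappa+o(1)}{\sqrt{m_s}} .
\end{equation}

For the lower bound we use (\ref{dual}) with $\chi^2=m_s+2w(z)$, where $w$ is a fixed
bounded function of compact support with $\int w\,dV=0$. Then
$P=m_sV+2\int_{-\infty}^zw\,dV$, and the last term also has compact support.
Expanding at large $m_s$, integrating by parts and using $V(m)<1$, we find
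\begin{equation}
I_0\ge\frac43m_s^{3/2}-\frac1{\sqrt{m_s}}\int(2zw+w^2)\,dV+O(m_s^{-3/2}).
\end{equation}
We can choose $w$ arbitrarily close to $-z$ in $L^2(dV)$, so (\ref{I0heavy}) is an
equality. In other words,
\begin{equation}
\mu=m_s+\frac\kappa{m_s}+o(1/m_s).
\end{equation}
To evaluate $\kappa$ we use Hoeffding's formula for the variance,
$\kappa=\iint_{z_1<z_2}V(z_1)(1-V(z_2))\,dz_1dz_2$. In the D4 background
$dz=T_s\,dU/f$, so
\begin{equation}
\kappa=T_s^2\int_{U_\Lambda}^\infty\frac{(U-U_\Lambda)\,U_\Lambda^3}{U^3-U_\Lambda^3}\,dU
=\frac{\pi}{3\sqrt3}\,T_s^2U_\Lambda^2 .
\end{equation}
This proves (\ref{heavy}).

\section{Regge phenomenology}

It was observed in \cite{KPSV} that heavy quark trajectories begin with a small,
flavor dependent slope and end with a universal one. For the holographic string
this is an exact property. By strict convexity and (\ref{expansion}), the slope
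increases monotonically from $1/(2\pi T(m))$ to $1/(2\pi T_g)$, in every background
of the class (\ref{assume}). In the D4 background the ratio of the two limiting
slopes is $(U_\Lambda/U_f)^{3/2}$. By (\ref{bounds}) and (\ref{compare}), the
rectangular approximation underestimates the spin at every energy at which it is
defined.

An endpoint mass extracted from the large spin trajectory measures $\mu$ and not
$m$. For heavy quarks the two differ by a constant,
\begin{equation}
m-\mu\ \to\ T_s\int_{U_\Lambda}^\infty\big(f^{-1/2}-1\big)dU
=\Big(1-\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}\Big)T_sU_\Lambda
\approx0.57\,T_sU_\Lambda ,
\end{equation}
so the identification made in \cite{KPSV,SZ} is correct to leading order for
$m\gg\Lambda$. For lighter quarks the difference is large. The lowest D6 embedding
has $U_f\approx1.04\,U_\Lambda$ \cite{BC}. At this value $m\approx0.35\,\Lambda$, and
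(\ref{bounds}) and (\ref{upper}) give $0.35<\mu/m<0.45$. The rectangular
approximation then overestimates the $E^{1/2}$ term by more than a factor of three.
A D8-brane can be brought arbitrarily close to the wall, and this factor then grows
as $(\Lambda/m)^{1/2}$.

The scale that separates the two regimes is $\Lambda=T_g/M_{KK}$, which exceeds
$\sqrt{T_g}$ by a factor of order $\sqrt\lambda$, with $\lambda$ the 't Hooft
coupling. Worldsheet quantum corrections to the $E^{1/2}$ term are expected to be
small for $m\gg\sqrt{T_g}$ \cite{SZ}. At strong coupling there should thus be a
parametrically wide range $\sqrt{T_g}\ll m\ll\Lambda$ in which the quadratic law
(\ref{I0light}) applies.

Our results also fix the classical values of the two boundary coefficients of the
effective theory of large spin mesons. Inverting (\ref{JI}), with
$\alpha'=1/(2\pi T_g)$, gives
\begin{equation}
E^2=\frac J{\alpha'}+\frac{2\mu_1}{\sqrt{\alpha'}}J^{1/4}
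+\frac{2\mu_2}{\sqrt{\alpha'}}J^{-1/4}+\frac34\mu_1^2J^{-1/2}+O(J^{-3/4}),
\end{equation}
where
\begin{equation}
\mu_1=\frac43\Big(\frac\pi{2T_g}\Big)^{1/4}\mu^{3/2},\qquad
\mu_2=-\Big(\frac\pi{2T_g}\Big)^{3/4}\Big(\frac{\mu^{5/2}}5+\Delta\Big).
\end{equation}
Apart from the quantum intercept, this has the form of eq.~(1.1) of \cite{EFT},
including the factor $3/4$. In the effective theory $\mu_1$ and $\mu_2$ are
independent. In the backgrounds considered here $\mu_1$ is positive, and $\mu_2$ is
more negative than for a point mass with the same $\mu_1$.

We have not computed quantum corrections, treated unequal quark masses, or compared
(\ref{main}) with meson data. It would be interesting to know whether the inequality
$\Delta>0$ survives beyond the classical string limit, where it would be a
constraint on the spectrum of large-$N_c$ QCD.

\end{document}
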